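\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Fall}{F_{\forall}}
\newcommand{\Fone}{F_{1}}
\newcommand{\Fpos}{F_{>0}}
\newcommand{\Qseed}{Q_{\mathrm{seed}}}
\newcommand{\npconp}{\ensuremath{\mathrm{NP}\cap\mathrm{coNP}}}

\title{Emptiness of zero automata reduces to one small parity game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zero and nonzero automata add probabilistic acceptance conditions to parity automata on infinite trees. Boja\'nczyk, Gimbert and Kelmendi proved that their emptiness problem is in \npconp. We give a short proof of this theorem, by a direct reduction to an explicit parity game of polynomial size. The reduction is justified using only positional determinacy of finite parity games and elementary estimates on coin flips.
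\end{abstract}

\section{Introduction}

This paper gives a new proof that emptiness of \emph{zero} and \emph{nonzero} automata is in \npconp, a theorem of Boja\'nczyk, Gimbert and Kelmendi~\cite{BGK}.

A nonzero automaton labels the infinite binary tree with states from a finite ordered set. Three sets of states $\Fall$, $\Fone$, $\Fpos$ specify what is required of the labelling:
\begin{itemize}
\item[a)] on all branches, the largest state that occurs infinitely often is in $\Fall$;
\item[b)] on almost all branches, that state is in $\Fone$;
\item[c)] a random walk started at any $\Fpos$-node has a positive chance of never leaving $\Fpos$.
\end{itemize}
Zero automata use a variant of c). They come from~\cite{B16}, where the logic \textsc{tmso}+\textsf{zero} is translated into them, so their emptiness problem settles satisfiability for that logic.

The proof in~\cite{BGK} has several layers. It first solves the case without a) in polynomial time, using end-components, acceptance witnesses and algorithms for Markov decision processes. It then adds a) through a \emph{jumping game}, in which a move describes an entire run satisfying b) and c). That game has exponential size, so the strategies of both players are compressed into certificates, which the first algorithm verifies. Zero automata are handled by a separate translation into nonzero automata.

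Conditions a) and b), without c), have also been studied for Markov decision processes. Berthon, Randour and Raskin~\cite{BRR} obtain \npconp\ by analysing special end-components with the help of a parity game oracle. Chatterjee and Piterman~\cite{CP} give a reduction to parity games for finite-memory strategies. These correspond to regular runs, which do not suffice here.

We treat the three conditions together, in a game whose moves are single transitions. We show that:
\begin{itemize}
\item[i)] nonemptiness of a nonzero automaton reduces to a parity game whose positions consist of two states and one bit;
\item[ii)] the same proof applies to zero automata, with a third state in the position.
\end{itemize}
None of the layers listed above is needed. To turn a run into a strategy, we follow a single typical branch at a time. To turn a strategy into a run, we unfold it along a fixed set of nodes, which depends only on the size of the game.

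Several ingredients are borrowed. From~\cite{BGK} we take jumps whose priority is the largest state crossed, the strategy that descends through an accepting run, and the way paths are routed through $\Fpos$ and through seed states. Lemma~\ref{lem:deep} is a form of the basic observation behind end-components~\cite{dA}, also used in~\cite{BGK}. Replacing chance by an opponent who may follow or overrule a suggested direction is a known device~\cite{CJH,AKV,CP}, and storing a running maximum is the usual way to merge a B\"uchi condition into a parity condition. Enforcing a sure condition by ever rarer interventions is the idea behind the strategies of~\cite{BRR}; see also~\cite{DG}. Our contribution is the single game and its direct correctness proof. The only results used without proof are standard facts about parity games.

Section~\ref{sec:automata} recalls the automata and states the theorems. Section~\ref{sec:game} defines the game. Sections~\ref{sec:complete} and~\ref{sec:sound} prove the two directions of i), and Section~\ref{sec:zero} proves ii).

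\section{Zero and nonzero automata}\label{sec:automata}

\paragraph*{Trees and branches.}
A \emph{node} is a word in $\{0,1\}^*$. Its left and right children are obtained by appending $0$ and $1$. A \emph{branch} is a word in $\{0,1\}^\omega$, and it \emph{visits} its finite prefixes. Probabilities refer to a branch whose letters are independent fair coin flips.

\paragraph*{Nonzero automata.}
A \emph{nonzero automaton} consists of a finite totally ordered set $Q$ of states, a finite alphabet $\Sigma$, transitions $\delta\subseteq Q\times\Sigma\times Q^2$, and sets $\Fall,\Fone,\Fpos\subseteq Q$. The initial state $q_I$ is the largest one. A \emph{run} on a tree $t:\{0,1\}^*\to\Sigma$ is a map $\rho:\{0,1\}^*\to Q$ with $q_I$ at the root and $(\rho(v),t(v),\rho(v0),\rho(v1))\in\delta$ for all $v$. The \emph{limsup} of a branch is the largest state that labels infinitely many of its nodes. A run is \emph{accepting} if it is
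\begin{itemize}
\item \textbf{surely accepting:} the limsup of every branch is in $\Fall$;
\item \textbf{almost-surely accepting:} the limsup of almost every branch is in $\Fone$;
\item \textbf{nonzero accepting:} whenever $\rho(v)\in\Fpos$, with positive probability a branch visits $v$ and has all its states below $v$ in $\Fpos$.
\end{itemize}

\paragraph*{The emptiness problem.}
An automaton is \emph{nonempty} if it has an accepting run on some tree. The first sentence of the next theorem is the main result of~\cite{BGK}.

\begin{theorem}\label{thm:nonzero}
Emptiness of nonzero automata is in \npconp. More precisely, nonemptiness is polynomial-time many-one reducible to deciding the winner of a parity game.
\end{theorem}
\begin{proof}
Section~\ref{sec:game} constructs a parity game in polynomial time. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, its first player wins exactly when the automaton is nonempty. Deciding the winner of a finite parity game is in \npconp~\cite{EJS}.
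\end{proof}

\paragraph*{Zero automata.}
A \emph{zero automaton} has an additional set $\Qseed\subseteq Q$ of \emph{seed} states. Its third acceptance condition is instead
\begin{itemize}
\item \textbf{zero accepting:} whenever $\rho(v)\in\Qseed$, with positive probability a branch visits $v$, has all its states below $v$ at most $\rho(v)$, and has limsup in $\Fpos$.
\end{itemize}

\begin{theorem}\label{thm:zero}
Theorem~\ref{thm:nonzero} also holds for zero automata.
\end{theorem}

\paragraph*{Forgetting letters and directions.}
Write $q\to(l,r)$, and call this a transition, if $\delta$ contains $(q,a,l,r)$ or $(q,a,r,l)$ for some letter $a$. From now on a \emph{run} is any map $\rho$ with $q_I$ at the root and $\rho(v)\to(\rho(v0),\rho(v1))$ for all $v$. This does not affect emptiness. Indeed, such a map becomes a run on some tree if we swap, from the root downwards, the two subtrees of each node that needs it. The swaps define an automorphism of the binary tree, which preserves probabilities and hence every acceptance condition.

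\section{The cutting game}\label{sec:game}

Fix a nonzero automaton. Its \emph{cutting game} is played by Automaton and Pathfinder on the positions
\[
(q,m,c)\in Q\times Q\times\{0,1\},
\]
starting from $(q_I,q_I,0)$. We call $q$ the \emph{state} of the position. Informally, the play is cut into blocks, and $m$ is the largest state so far in the current block. The bit $c=1$ records a promise by Automaton that all blocks will have their maximum in $\Fone$, until Pathfinder releases her by a jump.

At position $(q,m,c)$, Automaton chooses a transition $q\to(l,r)$ and offers one of the two left moves below. Pathfinder takes either the offered move or a right move of his choice.
\[
\begin{array}{l|l|l|c}
\text{direction} & \text{move} & \text{next position} & \text{priority}\\ \hline
\text{left}  & \textit{step} & (l,\ \max(m,l),\ c) & \bot\\
\text{left}  & \textit{cut}  & (l,\ l,\ 1)         & m\\
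\text{right} & \textit{stay}\text{ (only if $c=1$)} & (r,\ \max(m,r),\ 1) & m\\
\text{right} & \textit{jump} & (r,\ r,\ 0)         & m
\end{array}
\]
Here $\bot$ is a new element, smaller than all states. Automaton loses at once if she has no transition, or if one of the following rules is broken:
\begin{itemize}
\item[(R1)] every position with $c=1$ has $m\in\Fone$;
\item[(R2)] only a jump may lead from a state in $\Fpos$ to a state outside $\Fpos$.
\end{itemize}
She wins an infinite play if the limsup of its priorities is in $\Fall$. In particular, she loses a play that eventually consists of steps only.

This is a parity game with priorities on edges. To put it in the usual max-even form, send the immediate losses to a losing sink, give Automaton's choices the number $0$, replace $\bot$ by $1$, and replace the $j$-th smallest state by $2j$ if it is in $\Fall$ and by $2j+1$ otherwise. The game has size $O(|Q|^2+|Q||\delta|)$ and is computable in polynomial time.

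Cuts and jumps are called \emph{resets}. They divide the sequence of positions of a play into \emph{blocks}.

\begin{lemma}\label{lem:blocks}
In a play with infinitely many resets, the priorities and the states have the same limsup.
\end{lemma}
\begin{proof}
The component $m$ is the largest state so far in the current block. So the reset that leaves a block has the largest state of the block as its priority, and no move inside the block has a larger priority.
\end{proof}

\paragraph*{An example.}
The automaton of~\cite{BGK} for ``dense but not very dense'' trees has states $x<y<z$ and transitions from every state to $(x,y)$, $(y,x)$ and $(z,z)$, with $\Fall=\{y,z\}$, $\Fone=\{y\}$ and $\Fpos=\emptyset$. In an accepting run, $z$ occurs below every node, but only finitely often on almost every branch. No regular run does this. Yet Automaton wins with four positions: at $(x,x,0)$ she chooses $(z,z)$ and offers a step, while at $(z,z,0)$, $(y,y,1)$ and $(x,y,1)$ she chooses $(y,x)$ and offers a cut.

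\section{From runs to strategies}\label{sec:complete}

Fix an accepting run $\rho$. A state is \emph{recurrent} on a branch $b$ if it labels infinitely many nodes of $b$. A node $v$ of $b$ is \emph{deep} on $b$ if all nodes of $b$ from $v$ on, and both children of each of them, carry states that are recurrent on $b$. A branch is \emph{typical} if it has a deep node and its limsup is in $\Fone$.

\begin{lemma}\label{lem:deep}
Almost every branch is typical.
\end{lemma}
\begin{proof}
Fix a state $p$ and a depth $n$. From a parent of a $p$-node, a random branch moves to a $p$-node with probability at least $1/2$. So the probability that, beyond depth $n$, it visits at least $k$ such parents and no $p$-node is at most $2^{-k}$. Let $k\to\infty$ and take the union over $p$ and $n$. Almost surely, then, for each non-recurrent state $p$ the branch visits only finitely many parents of $p$-nodes. Such a branch has a deep node. The limsup is almost surely in $\Fone$ because $\rho$ is accepting.
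\end{proof}

A \emph{guide from $v$} is a typical branch through $v$ that, from $v$ on, never passes from a state in $\Fpos$ to a state outside $\Fpos$.

\begin{lemma}\label{lem:guide}
There is a guide from every node $v$.
\end{lemma}
\begin{proof}
If no node at or below $v$ has its state in $\Fpos$, take any typical branch through $v$. Otherwise let $w$ be such a node at minimal distance from $v$. The branches that visit $w$ and then remain in $\Fpos$ have positive probability, so one of them is typical. It is a guide from $v$.
\end{proof}

\begin{lemma}\label{lem:complete}
If the automaton has an accepting run, then Automaton wins the cutting game.
\end{lemma}
\begin{proof}
Automaton remembers a guide $b$ and a node $v$ of $b$, the \emph{pointer}, such that $\rho(v)$ is the state of the current position. Initially $v$ is the root and $b$ is a guide from the root. We write $f$ for the limsup of the current guide; thus $f\in\Fone\cap\Fall$.

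Let $v'$ be the child of $v$ on $b$, and let $v''$ be the other child. Automaton chooses the transition $\rho(v)\to(\rho(v'),\rho(v''))$. She offers a cut if $v'$ is deep on $b$ and $\rho(v')=f$, and a step otherwise. She then updates her memory.
\begin{itemize}
\item After a step or a cut, the pointer moves to $v'$.
\item After a jump, it moves to $v''$, and $b$ is replaced by a guide from $v''$.
\item After a stay, it moves to the first node of $b$ strictly below $v$ with state $\rho(v'')$.
\end{itemize}
The strategy maintains the invariant
\begin{equation}\tag{$*$}
\text{if $c=1$, then the pointer is deep on $b$ and $m=f$.}
\end{equation}
A cut establishes $(*)$, and a jump sets $c=0$. While $c=1$, both $\rho(v')$ and $\rho(v'')$ are recurrent on $b$, and hence at most $f$. So the node required after a stay exists, and steps and stays preserve $(*)$.

Rule (R1) follows from $(*)$. Rule (R2) holds because every move other than a jump takes the pointer further down the current guide. Moreover, a play cannot eventually consist of steps only, since the pointer would reach a deep node of $b$ with state $f$, and the move to that node would be a cut. It remains to check the limsup of the priorities.

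Suppose there are finitely many jumps. Once the final guide is chosen, the play makes steps until a cut occurs, and then $c=1$ forever. By $(*)$, all later priorities are $\bot$ or $f$, and infinitely many are $f$. Their limsup is $f\in\Fall$.

Suppose there are infinitely many jumps. The pointer descends along a branch $\beta$ of $\rho$. The states of the play are those of $\beta$, except for the nodes skipped during stays. By $(*)$, a skipped state is at most $m$, and so at most the largest state of the block in which it is skipped. Therefore the states of the play have the same limsup as $\beta$, which is in $\Fall$. Lemma~\ref{lem:blocks} concludes the proof.
\end{proof}

\section{From strategies to runs}\label{sec:sound}

To unfold a strategy into a run, we must decide at which right children Pathfinder jumps although he could stay. We use a set of nodes that depends only on an integer $N\ge1$. Call a node \emph{late} if it has the form
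\[
uw1,\qquad\text{where $|u|\le|w|$ and $w$ has no factor $0^N$.}
\]

\begin{lemma}\label{lem:late}
Late nodes have the following properties.
\begin{itemize}
\item[a)] A branch that visits finitely many late nodes contains $0^N$ infinitely often.
\item[b)] Almost every branch visits finitely many late nodes.
\item[c)] For every node $v$, with positive probability a branch visits $v0^N$ and visits no late node strictly below $v$.
\end{itemize}
\end{lemma}
\begin{proof}
For a), consider a branch $ux$ where $x$ has no factor $0^N$. Then $x$ has infinitely many prefixes $w1$ with $|w|\ge|u|$, and each gives a late node.

If a node of depth $d+1$ is late, then the last $\lceil d/2\rceil$ letters of its parent contain no $0^N$. These letters include $\lfloor d/(2N)\rfloor$ disjoint groups of $N$ consecutive letters. So a random branch visits a late node at depth $d+1$ with probability at most
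\[
\varepsilon_d=(1-2^{-N})^{\lfloor d/(2N)\rfloor}.
\]
Since $\sum_d\varepsilon_d<\infty$, the Borel--Cantelli lemma gives b).

For c), choose $k\ge\max(N,|v|)$ with $\sum_{d\ge k}\varepsilon_d<1$, and condition on visiting $v0^k$. The nodes $v0,\dots,v0^k$ are not late. For $d\ge|v|+k$, the last $\lceil d/2\rceil$ letters of the prefix of length $d$ all come after $v$. Each is therefore either a fixed $0$ or an independent coin flip, and the bound $\varepsilon_d$ still applies. Hence the conditional probability of visiting a late node strictly below $v$ is less than $1$.
\end{proof}

\begin{lemma}\label{lem:sound}
If Automaton wins the cutting game, then the automaton has an accepting run.
\end{lemma}
\begin{proof}
The winner of a finite parity game has a winning strategy that depends only on the current position~\cite{EJ}. Let $\sigma$ be such a strategy, and let $N$ be the number of positions. In a play consistent with $\sigma$,
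\begin{equation}\tag{$**$}
\text{any $N$ consecutive left moves include a cut.}
\end{equation}
Otherwise $N$ consecutive steps would repeat a position, and Pathfinder would win by repeating this cycle of steps forever.

Label the binary tree with positions, putting the initial position at the root. Given the label of $v$, let Automaton play according to $\sigma$. Label $v0$ with the result of the offered left move. Label $v1$ with the result of
\[
\text{a stay if $c=1$ at $v$ and $v1$ is not late,}\qquad\text{and a jump otherwise.}
\]
The states of the labels form a run, and each branch spells a play won by Automaton. Note that once $c=1$, a branch keeps $c=1$ and makes no jump for as long as it avoids late nodes.

\emph{The run is surely accepting.} By Lemma~\ref{lem:late}a), every branch has infinitely many late nodes or infinitely many factors $0^N$. The former give jumps, and by $(**)$ the latter give cuts. So Lemma~\ref{lem:blocks} applies: the limsup of every branch equals the limsup of its priorities, which is in $\Fall$.

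\emph{The run is almost-surely accepting.} By Lemma~\ref{lem:late}a) and b), almost every branch contains a factor $0^N$ after all its late nodes. This factor contains a cut, after which $c=1$ forever. By (R1), all later priorities other than $\bot$ are in $\Fone$. So is the limsup of the branch.

\emph{The run is nonzero accepting.} Let $v$ be a node, and consider a branch as in Lemma~\ref{lem:late}c). It makes a cut between $v$ and $v0^N$ and then avoids late nodes. Thus
\begin{equation}\tag{$\dagger$}
\begin{gathered}
\text{with positive probability, a branch visits $v$,}\\
\text{makes no jump from $v$ on, and eventually keeps $c=1$.}
\end{gathered}
\end{equation}
If the state of $v$ is in $\Fpos$, then by (R2) these branches remain in $\Fpos$ below $v$.
\end{proof}

This completes the proof of Theorem~\ref{thm:nonzero}.

\section{From nonzero to zero automata}\label{sec:zero}

For a zero automaton, only rule (R2) and the guides need to change. Add to each position a component $s\in\Qseed\cup\{\infty\}$, where $\infty$ exceeds all states. It records the latest seed state since the last jump. Precisely, if the state of a position is a seed, then $s$ is that state. Otherwise $s=\infty$ in the initial position and right after a jump, and $s$ is unchanged after any other move. Replace (R2) by
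\begin{itemize}
\item[(R2$'$)] only a jump may lead from a position $(q,m,c,s)$ to a state larger than $s$; and every position with $c=1$ and $s\ne\infty$ has $m\in\Fpos$.
\end{itemize}
This is again a parity game computable in polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Suppose Automaton wins. Build a run as in Lemma~\ref{lem:sound}, with $N$ the new number of positions. Sure acceptance, almost-sure acceptance and $(\dagger)$ were proved without (R2), so they still hold. Let $v$ have a seed state $p$, and take a branch as in $(\dagger)$. At $v$ we have $s=p$. By the first half of (R2$'$), from then on $s$ never increases and all states are at most $p$. By the second half, the priorities other than $\bot$ are eventually in $\Fpos$, and so the limsup of the branch is in $\Fpos$. The run is zero accepting.

Conversely, let $\rho$ be an accepting run. Redefine a \emph{guide from $v$} as a typical branch through $v$ with this property: for each of its nodes $w$ at or below $v$ with a seed state, the branch has only states at most $\rho(w)$ below $w$, and has limsup in $\Fpos$.

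We first find a guide from each node $v$ with a seed state $p$, by induction on $p$. By zero acceptance and Lemma~\ref{lem:deep}, some typical branch through $v$ has only states at most $p$ below $v$ and has limsup in $\Fpos$. If it meets no seed smaller than $p$ below $v$, it is a guide. Otherwise, let $w$ be the first node where it does. There is a guide from $w$ by induction, and it is also a guide from $v$. For a node $v$ whose state is not a seed, take a guide from a nearest descendant with a seed state, or any typical branch through $v$ if there is no such descendant.

Automaton plays the strategy of Lemma~\ref{lem:complete} with these guides, and only (R2$'$) needs checking. If $s\ne\infty$, then $s$ labels a node that the pointer has occupied since the current guide was chosen. Any move other than a jump goes further down that guide, so it leads to a state at most $s$. Also, the limsup $f$ of that guide is in $\Fpos$, and $m=f$ when $c=1$ by $(*)$. Hence Automaton wins.
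\end{proof}

\section*{Conclusion}

Emptiness of zero and nonzero automata reduces to solving one parity game of polynomial size, and is therefore in \npconp. The argument bypasses, and does not reprove, two auxiliary results of~\cite{BGK}: the language-preserving translation of zero automata into nonzero automata, and the existence of positional accepting runs when $\Fall=Q$.

Since the reduction is many-one, other bounds for parity games transfer too. Emptiness is in $\mathrm{UP}\cap\mathrm{coUP}$ by~\cite{J98}, and is decidable in quasi-polynomial time by~\cite{CJKLS}. When $\Fall$ is upward closed, the cutting game is a B\"uchi game and can be solved in polynomial time. This recovers the polynomial bounds of~\cite{BGK} for $\Fall=Q$ and of Fournier and Gimbert~\cite{FG} for a B\"uchi sure condition.

\end{document}
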